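\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fL}{\mathfrak L}
\newcommand{\sH}{\mathsf H}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vm}{\varphi_{\mathrm{mink}}}
\newcommand{\vh}{\widehat\varphi}
\newcommand{\inv}{\Box_m^{-1}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\dv}{div}

\title[Sharp late-time tails in two space dimensions]{Sharp late-time tails for linear waves on asymptotically flat spacetimes of two space dimensions}
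\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that linear waves on non-trapping asymptotically flat spacetimes of dimension $2+1$ behave at late times like an explicit multiple of $u^{-1/2}v^{-1/2}$, uniformly up to null infinity. The metric need not be symmetric, stationary, or close to the Minkowski metric, and it may become flat at any rate $r^{-a}$ with $a>0$. The relative error is $u^{-\min(a,1)}$, with a logarithm when $a=1$, and this is optimal for every $a$. For stationary metrics with trapping, the same asymptotics hold if and only if local energy decays at some polynomial rate. These results extend a theorem of Gautam on small, stationary, radially symmetric perturbations with $a>1$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the long-time behaviour of solutions to
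\begin{equation}\label{wave}
\Box_g\vp=0,
\end{equation}
where $g$ is an asymptotically flat Lorentzian metric on $\R^{2+1}$. Gautam \cite{G} recently found the leading term when $g$ is stationary, radially symmetric, and differs from the Minkowski metric by a small symbol of order $-a<-1$. It is a multiple of $u^{-1/2}v^{-1/2}$, and the relative error obtained there is $O(u^{-\delta})$ with $\delta\le 1/12$. We remove the symmetry, smallness and stationarity assumptions, allow every $a>0$, and determine the optimal error. For $s\ge1$ set
\[
\omega_a(s)=s^{-a}\quad(a<1),\qquad \omega_1(s)=s^{-1}\log(1+s),\qquad \omega_a(s)=s^{-1}\quad(a>1).
\]

\begin{theorem}[Main theorem, rough version]\label{rough}
Suppose that $\p_t$ is timelike, that $g$ approaches the Minkowski metric at the rate $r^{-a}$ for some $a>0$, and that $g$ has no trapped null geodesics at late times. Let $u$ and $v$ be the retarded and advanced times in coordinates adapted to the outgoing light cones. The metric may depend on time, provided that $u\p_tg=O(r^{-1/2-a})$. Then each solution of \eqref{wave} with smooth compactly supported data satisfies, for large $u$,
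\begin{equation}\label{rough-eq}
\vp=\fL[\vp]\,u^{-1/2}v^{-1/2}+O\bigl(\omega_a(u)\,u^{-1/2}v^{-1/2}\bigr),\qquad \fL[\vp]=\frac1{4\pi}\int n\vp\,dA .
\end{equation}
The integral is over the initial slice, whose future unit normal is $n$. The expansion may be differentiated any number of times by $u\p_t$, $r\p_v$ and $\p_\theta$.
\end{theorem}

The precise statement is Theorem \ref{main}. It also covers data on hyperboloids (Remark \ref{data}).

\begin{remark}[Optimality]
For no value of $a$ can the remainder in \eqref{rough-eq} be improved. The exponent $1/2$ in the condition on $\p_tg$ cannot be lowered either: for each $b\in(0,1/2)$ there is a metric with $u\p_tg=O(r^{-b})$ on which a wave decays only like $t^{-1/2-b}$ at $r=0$. See Proposition \ref{sharp}.
\end{remark}

\begin{remark}[Trapping]
Some hypothesis on the geodesic flow is needed, because stably trapped rays obstruct polynomial decay (cf.\ \cite{Ra}). For stationary metrics, Theorem \ref{dichotomy} gives a necessary and sufficient condition: if smooth compactly supported waves decay locally at any polynomial rate, then they all satisfy \eqref{rough-eq}.
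\end{remark}

\begin{remark}[Limitations]
Unlike \cite{G}, we do not count the derivatives required of the data. We do not treat conical ends, or time dependence at exactly the borderline rate $r^{-1/2}$.
\end{remark}

\subsection{Related results}
\subsubsection{Two space dimensions}
The closest result is \cite{G}. For compactly supported stationary perturbations, expansions in bounded spatial regions follow from low-energy resolvent expansions \cite{Va,CD,CDY}. Bouclet and Burq \cite{BB} prove the sharp local upper bound $t^{-1}$ on $\R\times\R^2$ with a non-trapping long-range product metric. Decay estimates on surfaces of revolution are proved in \cite{SSS}. Metcalfe and Tataru \cite{MT} prove integrated local energy decay for small time-dependent perturbations in all space dimensions $n\ge2$. Theorem \ref{iled} below gives such an estimate for large perturbations when $n=2$. For large perturbations when $n=3$, see \cite{MST}.

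\subsubsection{Time-dependent backgrounds}
Pointwise decay and tails on dynamical spacetimes are studied in \cite{MTT,LO,H1,H2}. The works \cite{MTT,LO,H2} concern odd space dimensions. The framework of \cite{H1} excludes zero-energy resonances, whereas in our problem the constant function is one. That time dependence near null infinity can change a tail is a main theme of Luk and Oh \cite{LO}, and Proposition \ref{sharp}(b) is a two-dimensional instance.

\subsection{Outline of the proof}
\subsubsection{Integrated local energy decay}
The energy does not control a spacetime integral of $\vp^2$ in two dimensions \cite[App.~A]{G}, so our estimate involves only $\p\vp$. We first prove a Morawetz estimate at an arbitrarily large scale $\rho$. For the angular mean $\vp_0$, we replace the usual zeroth-order correction by an identity for the charge enclosed in a disc. On Minkowski space this charge is a time integral of $r\p_r\vp_0$, so the identity is a relative of Gautam's good quantity $r^{1/2}\p_r\vp_0$. The charge, however, obeys an exact conservation law on every background. The remaining error lies in a fixed disc, and its constant is independent of $\rho$. We absorb it by showing that waves leave that disc on average. The use of the RAGE theorem for such a purpose is due to Rodnianski and Tao \cite{RT}.

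\subsubsection{Regularity}
We commute with scaling and rotation, using an identity of Klainerman and Sideris \cite{KS}. This shows that $\vp$ and all its weighted derivatives grow at most like one fixed power of $u$.

\subsubsection{The iteration}
As in \cite{MTT,LO}, we improve this bound by alternating between the Minkowskian fundamental solution for large $r$ and elliptic estimates for small $r$. We keep the perturbation in divergence form throughout. Each dyadic piece of it then has integral zero and does not contribute to the leading term.

\section{Preliminaries}

\subsection{Notation and conventions}
Let $m$ be the Minkowski metric in coordinates $(t,x)$, and let $\p$ stand for any of $\p_t,\p_1,\p_2$. Write $r=|x|$, $\jr=(1+r^2)^{1/2}$, $\hat x=x/\jr$, and
\[
u=\tfrac12(t-r),\quad v=\tfrac12(t+r),\quad \tau=t-\jr,\quad \ell=\min(\tau,\jr),\quad \cR=\{\tau\ge1\}.
\]
In $\cR$ we have $u\sim\tau$ and $v\sim t\lesssim\tau\jr$. The coordinate derivatives of the chart $(\tau,x)$ are $T=\p_t$ and $X_i=\p_i+\hat x_iT$. We put $X_r=r^{-1}x^iX_i$ and
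\[
S=t\p_t+x^i\p_i=(\tau+\jr^{-1})T+x^iX_i,\qquad \Omega=\p_\theta=x^1X_2-x^2X_1 .
\]
Let $\Gamma^\alpha=S^{\alpha_1}\Omega^{\alpha_2}$ and $\tilde\Gamma^\alpha=(S+2)^{\alpha_1}\Omega^{\alpha_2}$. We write $f=\cO(w)$ if
\[
|T^jX^\beta f|\le C_{j,\beta}\,\tau^{-j}\jr^{-|\beta|}w\qquad\text{in $\cR$, for all }j,\beta .
\]
The profile $\vm=u^{-1/2}v^{-1/2}$ solves $\Box_m\vm=0$ in $\cR$. Since $4uv=\tau^2+2\tau\jr+1$,
\begin{equation}\label{mink}
\vm=\cO(\tau^{-1/2}t^{-1/2}),\qquad X\vm=\cO(\tau^{-1/2}t^{-3/2}).
\end{equation}
We fix $0<\e\le\frac14\min(a,1)$ and a cutoff $0\le\chi\le1$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Sums over $R$ or $U$ run over $\{1,2,4,\dots\}$. For $s\ge1$,
\begin{equation}\label{sum}
\sum_R\frac{R^{1-a}}{R+s}\sim\omega_a(s)\lesssim s^{-2\e}.
\end{equation}

\subsection{Assumptions on the metric}\label{assumptions}
For a symmetric tensor $k^{\mu\nu}$, an index $\tau$ denotes contraction with $d\tau$. We call $k$ \emph{admissible} if
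\begin{equation}\label{adm}
k^{\mu\nu}=\cO(\jr^{-a}),\qquad k^{\tau\tau}=\cO(\jr^{-1-a}),\qquad Tk^{\mu\nu}=\cO(\tau^{-1}\jr^{-1/2-a}).
\end{equation}
Let $g$ be a smooth Lorentzian metric on $\cR$, and write
\[
\fg^{\mu\nu}=|\det g|^{1/2}g^{\mu\nu}=m^{\mu\nu}+h^{\mu\nu}.
\]
\emph{We assume throughout that $h$ is admissible, and that $\fg^{tt}\le-c$ and $\fg^{ij}\xi_i\xi_j\ge c|\xi|^2$ for some $c>0$.} The last two conditions say that the level sets of $t$ are spacelike and that $T$ is timelike. Nothing is assumed to be small.

For stationary metrics, the third condition in \eqref{adm} is vacuous and the second is a choice of coordinates.

\begin{lemma}[Adapted coordinates]\label{normal}
Let $g$ be stationary, and let $g-m$ be a symbol of order $-a$ on $\R^2$, where $0<a\ne1$. Then $h$ is admissible after a change of coordinates $x'=x+\cO(\jr^{1-a})$. If $a=1$, this holds with any smaller exponent.
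\end{lemma}
\begin{proof}
For a function $\varrho$ on $\{r\ge1\}$ let $e[\varrho]=g^{-1}(dt-d\varrho,dt-d\varrho)$, so that $e[r]=\cO(r^{-a})$. Suppose that $\varrho=r+\cO(r^{1-a})$ and $e[\varrho]=\cO(r^{-s})$, with $a\le s\ne1$. Solve $2\p_r\tilde\varrho=-e[\varrho]$, integrating from $r=1$ if $s<1$ and from infinity if $s>1$. Then $\tilde\varrho=\cO(r^{1-s})$ and $e[\varrho+\tilde\varrho]=\cO(r^{-s-a})$. Repeat this, lowering $s$ slightly if it becomes $1$. After finitely many steps, $e[\varrho]=\cO(r^{-1-a})$. For large $R_0$, the map $x'=x+(1-\chi(r/R_0))(\varrho-r)x/r$ is a diffeomorphism with $|x'|=\varrho$ near infinity, and it has the required properties.
\end{proof}

By \eqref{adm}, every sequence $t_n\to\infty$ has a subsequence along which $g(t_n+\cdot,\cdot)$ converges in $C^\infty_{\mathrm{loc}}(\R^{2+1})$. The limit $g_\infty$ is stationary, and $g_\infty-m$ is a symbol of order $-a$.

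\begin{definition}
The metric $g$ is \emph{non-trapping at late times} if no such limit has a null geodesic on which $r$ is bounded for all time.
\end{definition}

The limit need not be unique. Along null geodesics of $g_\infty$, the function $r^2$ is strictly convex where $r$ is large. By compactness, non-trapping therefore gives a uniform bound on the time they spend in any set $\{r\le R\}$. For small stationary perturbations, such as those of \cite{G}, $r^2$ is strictly convex everywhere, so there is no trapping.

\subsection{Expressions for the wave operator}
Let $Q_k=\p_\mu k^{\mu\nu}\p_\nu$, and set
\[
P=|\det g|^{1/2}\Box_g=\Box_m+Q_h .
\]
The change of variables $(t,x)\mapsto(\tau,x)$ has Jacobian $1$. Hence
\begin{align}
Q_k\psi&=T(k^{\tau\tau}T\psi+k^{\tau i}X_i\psi)+X_i(k^{\tau i}T\psi+k^{ij}X_j\psi)\label{Qdiv}\\
&=\bigl[k^{\tau i}X_iT\psi+k^{i\nu}X_i\p_\nu\psi\bigr]+\bigl[T(k^{\tau\tau}T\psi)+(X_ik^{i\nu})\p_\nu\psi\bigr]+(Tk^{\tau i})X_i\psi .\label{Qexp}
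\end{align}
For admissible $k$ this gives
\begin{equation}\label{Qform}
Q_k\psi=\cO(\jr^{-a})X\p\psi+\cO(\jr^{-1-a})\p^{\le1}\p\psi+\cO(\tau^{-1}\jr^{-1/2-a})X\psi .
\end{equation}
We have $[S,Q_k]=Q_{Sk-2k}$ and $[\Omega,Q_k]=Q_{\mathcal L_\Omega k}$. The tensors $Sk$ and $\mathcal L_\Omega k$ are admissible when $k$ is, because $S\p_\mu\tau=\cO(\jr^{-2})$ and $\Omega\tau=0$. So there are admissible tensors $k_{\alpha\beta}$ with
\begin{equation}\label{comm}
P\Gamma^\alpha\psi=\tilde\Gamma^\alpha P\psi+\sum_{|\beta|<|\alpha|}Q_{k_{\alpha\beta}}\Gamma^\beta\psi .
\end{equation}
If $\psi=\cO(w)$, then in $\{r\ge1\}$
\begin{equation}\label{transport}
P\psi=-2r^{-1/2}TX_r(r^{1/2}\psi)+\cO(r^{-1-\min(a,1)}w).
\end{equation}
Finally, the ellipticity of $\fg^{ij}$ gives, at each large time $t$,
\begin{equation}\label{ell}
\|\p\p^{\le N}\psi\|_{L^2(r\le R)}\lesssim_{N,R}\|\p T^{\le N}\psi\|_{L^2(r\le2R)}+\|\p^{\le N-1}P\psi\|_{L^2(r\le2R)} .
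\end{equation}

\subsection{Norms}
Let $E_R[\vp](t)=\int_{r\le R}|\p\vp(t,x)|^2dx$ and $E=E_\infty$. With $L^2$ norms taken over $\cR\cap\{t\le t_1\}$, define
\[
\|\vp\|_{LE}=\|\jr^{-1/2-\e}\p\vp\|_{L^2}+\|\tau^{-1/2-\e}X\vp\|_{L^2},\qquad \|F\|_{LE^*}=\|\jr^{1/2+\e}F\|_{L^2}.
\]
We say that $g$ has \emph{weak local energy decay} if for every $\e$ and $N$ there is $N'$ such that
\begin{equation}\label{LED}
\|\jr^{-1/2-\e}\p\p^{\le N}\vp\|_{L^2}\lesssim\|\p^{\le N'}P\vp\|_{LE^*},
\end{equation}
uniformly in $t_1$, for all $\vp\in C^\infty(\cR)$ that vanish for $\tau\le2$.

\section{Precise statement of the main results}

\begin{theorem}[Main theorem, precise version]\label{main}
Let $g$ satisfy the assumptions of Section \ref{assumptions} with some $a>0$. Suppose that $g$ is non-trapping at late times or, more generally, that it has weak local energy decay. Let $\vp\in C^\infty(\cR)$ vanish for $\tau\le2$. Suppose that $F=P\vp$ is $\cO(\jr^{-2-a})$ and vanishes for large $\tau$. Then
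\begin{equation}\label{main-eq}
\vp=\fL[\vp]\,\vm+\cO\bigl(\omega_a(\tau)\,\vm\bigr),\qquad \fL[\vp]=-\frac1{4\pi}\iint F\,dx\,dt .
\end{equation}
\end{theorem}

\begin{remark}[Initial value problems]\label{data}
Let $\vp$ solve \eqref{wave} for $t\ge t_0$, with support in $\{\tau\ge2\}$. Applying the theorem to $(1-\chi(t-t_0))\vp$ and using the divergence theorem gives \eqref{rough-eq}. If $g$ is stationary, the support condition holds for all data in $C_c^\infty$ after a time translation. Indeed, $t-\int_0^r(1-\chi(s/R_0))(1-s^{-1-\e})\,ds$ has timelike gradient when $R_0$ is large, and it differs from $\tau$ by a bounded amount. So the causal future of $\{\tau\ge s\}$ lies in $\{\tau\ge s-C\}$.

Next let $a\ge1$ and $0<\sigma\le1/2$. Let $\vp$ solve \eqref{wave} in $\cR$, and suppose that in $\{\tau\le3,\ r\ge1\}$
\[
\vp=\cO(r^{-1/2}),\qquad X_r(r^{1/2}\vp)=\cO(r^{-3/2-\sigma}).
\]
By \eqref{transport}, the theorem applies to $(1-\chi(\tau-1))\vp$ with $\sigma$ in place of $a$. This includes the solutions in \cite{G} whose data norms $\mathbf D_{N,\delta}$ are finite for all $N$, with $\sigma=(1-\delta)/2$. For these, the first bound is proved in \cite{G}. The second holds initially and is propagated by the equation $\p_u\p_v(r^{1/2}\vp)=\cO(r^{-2})$, written in the null coordinates of \cite{G}. Those coordinates differ from ours by bounded amounts, which changes $\vm$ only by $O(u^{-1}\vm)$.
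\end{remark}

\begin{theorem}[Integrated local energy decay]\label{iled}
Suppose that $g$ is non-trapping at late times. Then for each $N\ge0$ and all $\vp\in C^\infty(\cR)$ that vanish for $\tau\le2$,
\[
\|\p^{\le N}\vp\|_{LE}\lesssim\|\p^{\le N}P\vp\|_{LE^*},
\]
uniformly in $t_1$. In particular, $g$ has weak local energy decay.
\end{theorem}

\begin{theorem}[Stationary metrics with arbitrary trapping]\label{dichotomy}
For a stationary metric satisfying the assumptions of Section \ref{assumptions}, the following are equivalent.
\begin{enumerate}
\item[(i)] For every solution of \eqref{wave} with data in $C_c^\infty$ and every $R$, there is $\eta>0$ with $E_R(t)=O(t^{-\eta})$.
\item[(ii)] The metric has weak local energy decay.
\item[(iii)] Every solution of \eqref{wave} with data in $C_c^\infty$ has the expansion \eqref{main-eq}, with $\fL[\vp]$ as in \eqref{rough-eq}.
\end{enumerate}
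\end{theorem}

\begin{proposition}[Optimality]\label{sharp}
\textup{(a)} For each $a>0$ there are a stationary non-trapping metric as in Section \ref{assumptions} and a solution with data in $C_c^\infty$ whose remainder in \eqref{main-eq} is not $o(\omega_a(\tau)\vm)$.

\textup{(b)} Let $0<b<1/2$. There is a metric, equal to $m$ for $\tau\ge6$, that satisfies the assumptions with $a=b$ except that only $Th=\cO(\tau^{-1}\jr^{-b})$ holds, and for which a forward solution with source in $C_c^\infty$ obeys $|\vp(t,0)|\gtrsim t^{-1/2-b}$ for large $t$.
\end{proposition}

\section{Energy estimates}

In this section we prove Theorem \ref{iled}. Write $F=P\vp$. By a cutoff and finite-time energy estimates, we may assume that $\vp$ vanishes for $t\le t_0$, where the large constant $t_0$ is chosen last. Spacetime integrals are over $\{t\le t_1\}$, and constants are independent of $t_0$ and $t_1$. Put
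\[
\cB=\|\vp\|_{LE}\|F\|_{LE^*}+t_0^{-\e}\|\vp\|_{LE}^2 .
\]
By \eqref{adm}, $|(Th)(d\vp,d\vp)|\lesssim\tau^{-1}\jr^{-1-a}|T\vp|^2+\tau^{-1}\jr^{-1/2-a}|X\vp||\p\vp|$. Since $t\lesssim\tau\jr$, it follows that
\begin{equation}\label{err}
\iint|\p\vp||F|+|(Th)(d\vp,d\vp)|\lesssim\cB .
\end{equation}
Let $J^\mu=\fg^{\mu\nu}\p_\nu\vp$, so that $\p_\mu J^\mu=F$. For any vector field $Y$,
\begin{equation}\label{mult}
(Y\vp)F=\p_\mu\bigl(J^\mu Y\vp-\tfrac12Y^\mu J^\nu\p_\nu\vp\bigr)-J^\mu(\p_\mu Y^\nu)\p_\nu\vp+\tfrac12\p_\lambda(Y^\lambda\fg^{\mu\nu})\p_\mu\vp\,\p_\nu\vp .
\end{equation}

\subsection{Energy boundedness}
\begin{lemma}\label{energy}
We have $\sup_{t\le t_1}E(t)\lesssim\cB$ and $\|\vp\|_{LE}^2\lesssim\|\jr^{-1/2-\e}\p\vp\|_{L^2}^2+\cB$.
\end{lemma}
\begin{proof}
Take $Y=w(\tau)T$ in \eqref{mult}, as in Alinhac's ghost weight method \cite{Al}. The density $e=-\fg^{tt}(\p_t\vp)^2+\fg^{ij}\p_i\vp\p_j\vp$ is comparable to $|\p\vp|^2$, and
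\[
\int_{t=t_1}we\,dx-\iint w'\bigl(\fg^{ij}X_i\vp X_j\vp-\fg^{\tau\tau}(T\vp)^2\bigr)=\iint w\bigl((Th)(d\vp,d\vp)-2FT\vp\bigr).
\]
Choose first $w=1$ and then $w=\tau^{-2\e}$. The claims follow from \eqref{err} and $|\fg^{\tau\tau}|\lesssim\jr^{-1-2\e}$.
\end{proof}

\subsection{A Morawetz estimate at a large scale}
\begin{lemma}\label{morawetz}
There are constants $R$ and $C$ such that for every $\rho\ge1$,
\[
\iint\langle r/\rho\rangle^{-1-2\e}|\p\vp|^2\le C\iint_{r\le R}|\p\vp|^2+C\rho\,\cB .
\]
\end{lemma}
\begin{proof}
Let $f(0)=0$ and $f'=\langle r/\rho\rangle^{-1-2\e}$, and put $q=f/r=\int_0^1f'(sr)\,ds$. Then $q$ is smooth on $\R^2$, $f\lesssim\rho$, and $q\sim\langle r/\rho\rangle^{-1}$. Since $f''\le0$ and $f''/r$ is increasing,
\begin{equation}\label{q}
-q\le rq'=f'-q\le0,\qquad r^2\Delta q=rf''+q-f'\le q-f',\qquad (q'/r)'\ge0 .
\end{equation}
Write $A\equiv B$ if $|A-B|\lesssim\iint q\jr^{-a}|\p\vp|^2+\rho\cB$, uniformly in $\rho$. Define
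\[
I[\psi]=\iint q\bigl((\p_t\psi)^2-|\nabla_x\psi|^2\bigr).
\]
A subscript $0$ denotes the angular mean, and $\vp_{\ge1}=\vp-\vp_0$. Thus $I[\vp]=I[\vp_0]+I[\vp_{\ge1}]$.

\step{Step 1: The multiplier $f\p_r$.} Take $Y=qx^i\p_i$ in \eqref{mult}. The source and boundary terms are $O(\rho\cB)$. The bulk terms containing $h$ are $\equiv0$, by \eqref{err} and the identity $Yh=qx^iX_ih-qr^2\jr^{-1}Th$. What remains is the Minkowskian identity
\begin{equation}\label{virial}
\iint\Bigl[\tfrac12f'|\p\vp|^2+(q-f')r^{-2}(\Omega\vp)^2\Bigr]+\tfrac12I[\vp]\equiv0 .
\end{equation}

\step{Step 2: The non-radial part.} Multiply $\p_\mu J^\mu=F$ by $q\vp_{\ge1}$ and integrate by parts. The Poincar\'e inequality $\|\vp_{\ge1}\|_{L^2(S^1)}\le\|\Omega\vp\|_{L^2(S^1)}$ shows that the source term, the boundary term and the terms containing $h$ are $\equiv0$. Using it again, together with \eqref{q}, we get
\[
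I[\vp_{\ge1}]\equiv-\tfrac12\iint(\Delta q)\vp_{\ge1}^2\ge-\tfrac12\iint(q-f')r^{-2}(\Omega\vp)^2 .
\]

\step{Step 3: The radial part.} Let $\mathcal Mw(r)=r^{-2}\int_0^rw(s)s\,ds=\int_0^1w(sr)s\,ds$. Minkowski's integral inequality gives
\begin{equation}\label{hardy}
\|\mu\,\mathcal Mw\|_{L^2(r\,dr)}\lesssim\|\mu w\|_{L^2(r\,dr)}\quad\text{if $\mu>0$ is non-increasing, or if }\mu=\jr^{1/2+\e}.
\end{equation}
Define the enclosed charge $Z=-r^2\mathcal M(J^t)_0$. From $\p_\mu J^\mu=F$ we obtain
\[
\p_rZ=r(\p_t\vp_0+e_1),\qquad \p_tZ=r(\p_r\vp_0+e_2)-r^2\mathcal MF_0,\qquad |e_1|+|e_2|\lesssim\jr^{-a}|\p\vp|_0 .
\]
Therefore
\begin{align*}
\frac{I[\vp_0]}{2\pi}&\equiv\iint q\,(\p_t\vp_0\,\p_rZ-\p_r\vp_0\,\p_tZ)\,dr\,dt\equiv-\iint q'Z\,\p_t\vp_0\,dr\,dt\\
&\equiv-\iint\frac{q'}rZ\,\p_rZ\,dr\,dt=\frac12\iint\Bigl(\frac{q'}r\Bigr)'Z^2\,dr\,dt\ge0 .
\end{align*}
In the first relation, the term containing $F$ is $O(\rho\cB)$ by \eqref{hardy} with $\mu=\jr^{1/2+\e}$. The second is an integration by parts, whose boundary term is $O(\rho E(t_1))$ by \eqref{hardy} with $\mu=1$. The third drops $q'Ze_1$, and uses \eqref{hardy} with $\mu^2=q\jr^{-a}$. In the final equality there is no boundary term, because $Z$ vanishes at $r=0$ and is constant for large $r$.

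\step{Step 4: Conclusion.} Inserting Steps 2 and 3 into \eqref{virial} gives $\iint f'|\p\vp|^2\lesssim\iint q\jr^{-a}|\p\vp|^2+\rho\cB$. Since $q\jr^{-a}\lesssim\jr^{2\e-a}f'$, the region $\{r\ge R\}$ can be absorbed for some $R$ independent of $\rho$.
\end{proof}

\subsection{Escape from bounded regions}
\begin{lemma}\label{escape}
Suppose that $g$ is non-trapping at late times. Given $R\ge1$ and $\eta>0$, there are $\Lambda$, $\rho$, $t_*$ and $C$ such that for all smooth $\psi$ and all $s\ge t_*$,
\[
\frac1\Lambda\int_s^{s+\Lambda}E_R[\psi]\,dt\le\eta E_\rho[\psi](s)+C\int_s^{s+\Lambda}\!\!\int_{r\le\rho}|P\psi|^2 .
\]
\end{lemma}
\begin{proof}
\step{Step 1: Reduction.} Let $c_1$ bound the speed of propagation, and set $\rho=2(R+c_1\Lambda)$. Subtract from $\psi$ its mean over $\{t=s,\ r\le\rho\}$, multiply its data by $\chi(2r/\rho)$, and solve the homogeneous equation. By Poincar\'e's inequality, the new solution has initial energy at most an absolute constant times $E_\rho[\psi](s)$. In $\{r\le R\}$, its derivatives differ from those of $\psi$ by an amount controlled by the source term. So it suffices to bound the left side by $\eta$ when $P\psi=0$, $E[\psi](s)=1$, and $\psi$ is supported in $\{r\le2\rho\}$.

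Suppose that this is impossible. Then there are such solutions $\psi_n$, with $\Lambda=n$ and $s=s_n\ge n^2$, whose averages exceed $\eta$. Their energies are uniformly bounded on $[s_n,s_n+n]$, since $|Th|\lesssim1/s_n$ on their supports. Let $t_n$ minimize $t\mapsto\int_{s_n}^t(E_R[\psi_n]-\eta/2)$ on this interval. Then $s_n+n-t_n\gtrsim\eta n$. After translating $t_n$ to $0$, we have for each fixed $\Lambda$ and all large $n$
\begin{equation}\label{pliss}
\int_0^\Lambda E_R[\psi_n]\,dt\ge\eta\Lambda/2 .
\end{equation}
Subtract constants and pass to a subsequence. The translated operators $P_n$ converge to the operator $P_\infty$ of a stationary non-trapping metric. The $\psi_n$ converge weakly in $H^1_{\mathrm{loc}}$ to a finite-energy solution $\psi_\infty$ of $P_\infty\psi_\infty=0$.

\step{Step 2: The weak limit.} The evolution for $P_\infty$ is a unitary group on the space of finite-energy data modulo constants. We claim that it has no eigenvectors. One with frequency $0$ is a function $w$ with $\nabla w\in L^2$ and $\p_i(\fg_\infty^{ij}\p_jw)=0$. It is constant, because gradients of $C_c^\infty$ functions approximate $\nabla w$ in $L^2$.

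For frequency $\sigma\ne0$, the time derivative of the solution is $e^{i\sigma t}w$, where $w\in L^2(\R^2)$ solves an equation of the form
\[
(\nabla+i\beta)\cdot A(\nabla+i\beta)w+(\sigma^2-V)w=0 .
\]
Here $A=(\fg_\infty^{ij})$ is positive definite, and $A-I$, $\beta$ and $V$ are real symbols of order $-a$. Every $L^2$ solution of such an equation vanishes, by the theorem of Ikebe and Uchiyama \cite{IU} on the absence of positive eigenvalues and by unique continuation. This proves the claim.

By \eqref{ell} and Rellich's theorem, restriction to $\{r\le R\}$ is compact relative to the generator. The RAGE theorem \cite[Thm.~XI.115]{RS} says that, on the continuous subspace, such an observable tends to zero in time average. Thus
\[
\int_0^\Lambda E_R[\psi_\infty]\,dt=o(\Lambda)\qquad\text{as }\Lambda\to\infty .
\]

\step{Step 3: The defect.} Mollifying $\psi_\infty$ in time gives smooth solutions, by ellipticity. Let $\tilde\psi_n$ be such mollifications, at a scale tending to zero so slowly that $P_n\tilde\psi_n\to0$ in $L^2_{\mathrm{loc}}$. Then $w_n=\psi_n-\tilde\psi_n$ tends weakly to zero in $H^1_{\mathrm{loc}}(\{t>0\})$, and $P_nw_n\to0$ in $L^2_{\mathrm{loc}}$.

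Let $\nu$ be an $H^1$ microlocal defect measure of a subsequence \cite{Ge}. This means that $\langle Bw_n,w_n\rangle\to\int b\,d\nu$ for compactly supported pseudodifferential operators $B$ of order $2$ with principal symbol $b$. For $B_j$ of order $j$, both $\langle B_0P_nw_n,w_n\rangle$ and $\langle[P_n,B_1]w_n,w_n\rangle$ tend to zero. The coefficients of $P_n$ converge in $C^\infty_{\mathrm{loc}}$, so $P_n$ may be replaced by $P_\infty$ in these limits. Hence $\nu$ is carried by the null covectors, which we normalize by $|\xi_t|=1$, and it is invariant under the Hamiltonian flow.

On this set $|\xi|\sim1$ and $|\dot t|\sim1$. Every trajectory crosses $\{0<t<1\}$ and spends a bounded time in $\{r\le R\}$. By invariance and the energy bound,
\[
\nu(\{r\le R,\ t\ge1\})\lesssim\nu(\{0<t<1\})\lesssim1 .
\]
So $\limsup_n\int_0^\Lambda E_R[\psi_n-\psi_\infty]\,dt$ is bounded independently of $\Lambda$. Together with Step 2, this contradicts \eqref{pliss} for large $\Lambda$.
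\end{proof}

\subsection{Proof of Theorem \ref{iled}}
\step{Step 1: The case $N=0$.} Take $R$ from Lemma \ref{morawetz}, and apply Lemma \ref{escape} with $\eta$ small. Assume that $t_0\ge t_*+\Lambda$. Integrate over $t_*\le s\le t_1-\Lambda$, and use Lemma \ref{energy} on $[t_1-\Lambda,t_1]$. This gives
\[
\iint_{r\le R}|\p\vp|^2\le\eta\iint_{r\le\rho}|\p\vp|^2+C_\eta\bigl(\cB+\|F\|_{LE^*}^2\bigr).
\]
Insert this into Lemma \ref{morawetz}, with the same $\rho$. The constant $C$ there does not depend on $\rho$, so the $\eta$-term can be absorbed. Lemma \ref{energy} now gives $\|\vp\|_{LE}^2\lesssim\cB+\|F\|_{LE^*}^2$. Taking $t_0$ large proves the estimate.

\step{Step 2: Higher order.} Let $M=\|\p^{\le N}\vp\|_{LE}$ and $D=\|\p^{\le N}F\|_{LE^*}$. We have $\p h=\cO(\jr^{-1-a}+\tau^{-1}\jr^{-1/2-a})$ and $[\p,X]=\cO(\jr^{-1})T$. Hence \eqref{Qexp} gives, for $|\alpha|\le N$,
\[
|[P,\p^\alpha]\vp|\lesssim\jr^{-1-a}|\p\p^{\le N}\vp|+\tau^{-1}\jr^{-1/2-a}|X\p^{\le N}\vp| .
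\]
If $\p^\alpha$ is a power of $T$, the first term has an additional factor $\tau^{-1}$. By Step 1, for any $R'\ge1$,
\[
\|T^{\le N}\vp\|_{LE}\lesssim D+t_0^{-\e}M,\qquad M\lesssim D+(t_0^{-\e}+R'^{-\e})M+\|\p\p^{\le N}\vp\|_{L^2(r\le R')} .
\]
By \eqref{ell} and the first inequality, the last term is at most $C_{R'}(D+t_0^{-\e}M)$. Choosing first $R'$ and then $t_0$ large gives $M\lesssim D$. \qed

\section{Regularity with respect to weighted vector fields}

In this section and the next, $g$ has weak local energy decay, and $\vp$ and $F$ are as in Theorem \ref{main}.

\subsection{Commutation with scaling and rotation}
\begin{lemma}\label{Gamma}
For every $\alpha$ we have $|\Gamma^\alpha\vp|\lesssim t^2$.
\end{lemma}
\begin{proof}
For $\gamma\ge0$, let $\sH^{\gamma,\sigma}$ consist of the smooth functions $f$ that vanish for $\tau\le2$ and satisfy $t^{-\gamma}\jr^{-\sigma}\p^\beta f\in L^2(\cR)$ for all $\beta$. Integrating the square of \eqref{LED} against $t_1^{-1-2\gamma}dt_1$ shows that
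\begin{equation}\label{A}
P\psi\in\sH^{\gamma,-1/2-\e}\implies\p\psi\in\sH^{\gamma,1/2+\e}.
\end{equation}
Here and below, $\psi$ vanishes for $\tau\le2$.

\step{Step 1: Tangential derivatives.} Suppose that $\p\psi\in\sH^{\gamma,1/2+\e}$. Hardy's inequality along $T$ bounds $\tau^{-1}X\psi$ by $XT\psi$ in each space $\sH^{\gamma,\sigma}$. So \eqref{Qform} gives, for admissible $k$ and $\sigma\ge-1/2+\e$,
\begin{equation}\label{B}
X\p\psi\in\sH^{\gamma,\sigma}\implies Q_k\psi\in\sH^{\gamma,\sigma-a}.
\end{equation}
Let $L=\p_t+\p_r$ and $\underline L=\p_t-\p_r$. Then
\[
L\underline L\psi=-\Box_m\psi+r^{-1}\p_r\psi+r^{-2}\Omega^2\psi,\qquad vL^2\psi=LS\psi-L\psi-uL\underline L\psi .
\]
For $r\ge1$, each $X_i$ is a combination of $L$, $r^{-1}\Omega$ and $r^{-2}T$ with coefficients $\cO(1)$. As in \cite{KS}, it follows that
\[
X\p\psi=\cO(1)(P\psi-Q_h\psi)+\cO(\jr^{-1})\,\p(\psi,\p\psi,S\psi,\Omega\psi).
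\]
Start from $\sigma=1/2+\e$, and use this identity and \eqref{B} repeatedly. We obtain
\begin{equation}\label{C}
\p\psi,\ \p S\psi,\ \p\Omega\psi\in\sH^{\gamma,1/2+\e}\ \text{ and }\ P\psi\in\sH^{\gamma,-1/2+\e}\implies X\p\psi\in\sH^{\gamma,-1/2+\e}.
\end{equation}

\step{Step 2: Induction.} We claim that $P\Gamma^\alpha\vp\in\sH^{\gamma,-1/2-\e}$ for all $\alpha$ and all $\gamma>0$. Every $\tilde\Gamma^\alpha F$ lies in these spaces, so the claim holds for $\alpha=0$. Assume it up to order $j$, and consider the statement
\begin{equation}\label{Hg}
\p\Gamma^\alpha\vp\in\sH^{\gamma,1/2+\e}\quad\text{for all }|\alpha|\le j+1 .
\end{equation}
By \eqref{A}, it holds for $\gamma=2$, since $S$ and $\Omega$ have coefficients of size $O(t)$.

Suppose that it holds for some $\gamma>0$, and let $|\beta|\le j$. Then $X\p\Gamma^\beta\vp$ lies in $\sH^{\gamma,-1/2+\e}$ by \eqref{C}, and in $\sH^{\gamma/2,1/2+\e}$ by the inductive assumption. By H\"older's inequality, it lies in $\sH^{\gamma',-1/2+2\e}$, where $\gamma'=(1-\e/2)\gamma$. Since $3\e\le a$, \eqref{comm} and \eqref{B} give $P\Gamma^\alpha\vp\in\sH^{\gamma',-1/2-\e}$ for $|\alpha|\le j+1$. By \eqref{A}, the statement \eqref{Hg} holds with $\gamma'$. Iterating, we reach arbitrarily small $\gamma$, which proves the claim.

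Sobolev embedding now gives $|\p\Gamma^\alpha\vp|\lesssim t$. Integrating along $T$ proves the lemma.
\end{proof}

\subsection{Recovering all weighted derivatives}
By a \emph{weight} we mean a positive function that changes by a bounded factor when $\tau$ and $\jr$ do.

\begin{lemma}\label{recover}
Let $w$ be a weight and $\psi\in C^\infty(\cR)$. Suppose that $|\Gamma^\alpha\psi|\lesssim w$ for all $\alpha$, and that $P\psi=\cO(\tau^{-1}\jr^{-2}t\,w)$. Then $\psi=\cO(w)$ in $\{\tau\ge2\}$.
\end{lemma}
\begin{proof}
Only large $t$ needs attention. Near a point $(\tau_0,x_0)$, use the coordinates $(\tau-\tau_0)/\tau_0$ and $(x-x_0)/\langle x_0\rangle$ on a ball of radius $1/2$. In them, $S$, $\Omega$ and $\tilde P=\tau\jr^2t^{-1}P$ have uniformly smooth coefficients. Let $\zeta$ and $\xi$ be the symbols of $\tau T$ and $\jr X$. On $\{\zeta^2+|\xi|^2=1\}$, up to errors tending to zero as $t\to\infty$, the three principal symbols are
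\[
\zeta+\hat x\cdot\xi,\qquad \hat x\wedge\xi,\qquad \frac\tau t\,\fg^{ij}\xi_i\xi_j-\frac{2\jr}t\,\zeta\,\hat x\cdot\xi .
\]
Where the first vanishes, the third equals $t^{-1}\bigl(\tau\fg^{ij}\xi_i\xi_j+2\jr(\hat x\cdot\xi)^2\bigr)$. Now either $\tau\ge t/2$, or $\jr\ge t/2$ and $|\hat x|$ is close to $1$. In both cases the three symbols cannot be small simultaneously.

Hence $\tilde P^{2N}+S^{4N}+\Omega^{4N}$ is uniformly elliptic for each $N\ge1$. By hypothesis, it maps $\psi$ to a function of size $O(w)$. Interior elliptic estimates complete the proof.
\end{proof}

\begin{proposition}\label{apriori}
There is $\lambda\in\R$ such that $\vp=\cO(\tau^\lambda t^{-1/2})$.
\end{proposition}
\begin{proof}
Lemmas \ref{Gamma} and \ref{recover} give $\vp=\cO(\tau^2\jr^2)$. Suppose that $\vp=\cO(\tau^N\jr^\sigma)$ with $\sigma>-1/2$. Choose $\e'\in[\e,2\e]$ different from $\sigma+1/2$. By \eqref{transport},
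\[
TX_r(r^{1/2}\vp)=\cO(\tau^Nr^{\sigma-1/2-\e'})\qquad(r\ge1).
\]
Integrate along $T$ from $\tau=2$, and then along $X_r$ from $r=1$. This gives $\vp=\cO(\tau^{N+1}\jr^{\max(\sigma-\e',-1/2)})$. After finitely many steps we reach $\sigma=-1/2$. Finally, $\jr^{-1/2}\lesssim\tau^{1/2}t^{-1/2}$.
\end{proof}

\section{Late-time asymptotics}

Write $\fL=\fL[\vp]$ and $\vh=\vp-\fL\vm$. The forward solution operator on Minkowski space is
\[
\inv G=-\Phi*G,\qquad \Phi=\frac1{2\pi}(t^2-r^2)^{-1/2}\mathbf 1_{t>r}.
\]
In $\cR$ we have $\Phi=\vm/4\pi$, and
\begin{equation}\label{duhamel}
\vh=(\inv F-\fL\vm)-\inv Q_h\vp .
\end{equation}

\subsection{Dyadic sources on Minkowski space}
A \emph{$(U,R)$-bump} is a function $G=\cO(1)$ supported in
\[
\{U/2\le\tau\le2U,\ R/2\le\jr\le2R,\ \tau\ge2\}.
\]
We call $(U,R)$ \emph{near} if $R\le4U$, and \emph{far} otherwise. The level sets of $\tau$ are spacelike for $m$, so $\inv G$ vanishes for $\tau\le U/2$.

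\begin{lemma}\label{bumps}
Let $G$ be a $(U,R)$-bump, and let $D$ stand for $\p$ or $X$. For a large absolute constant $C_0$, the following hold.
\begin{enumerate}
\item[(i)] If $\tau\ge C_0(U+R)$, then
\[
|\inv DG|+(U+R)^{-1}\Bigl|\inv G+\Phi\iint G\Bigr|\lesssim UR^2\tau^{-3/2}t^{-1/2}.
\]
\item[(ii)] If $(U,R)$ is near and $\tau\le C_0(U+R)$, then $|\inv DG|\lesssim R^2(R+\ell)^{-1}\tau^{1/2}t^{-1/2}$.
\item[(iii)] If $(U,R)$ is far, then $|\inv G|+\tau|\inv TG|+R|\inv XG|\lesssim UR^{3/2}t^{-1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $X_iG=\p_iG+T(\hat x_iG)$, we may take $D=\p$ in (i) and (ii). For (i), note that $|\p\Phi|\lesssim\tau^{-3/2}t^{-1/2}$ at all points within distance $O(U+R)$ of $(t,x)$, and that $\iint|G|\lesssim UR^2$.

For (ii), let $d=|x-y|$ and write
\[
\inv G(t,x)=-\frac1{2\pi}\int_{\R^2}\int_0^\infty G(t-d\cosh s,y)\,ds\,dy .
\]
Differentiation produces a factor $O(U^{-1}\cosh s)$. For fixed $y$, the quantity $d\cosh s$ ranges over a subinterval of $[0,t]$ of length at most $2U$. Thus $\int\cosh s\,ds\lesssim d^{-1}(Ut)^{1/2}$. Integrating over $|y|\le2R$ gives
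\[
|\p\inv G|\lesssim(t/U)^{1/2}R^2(R+r)^{-1}.
\]
We may assume that $\tau\sim U$. Considering $r\le\tau$ and $r\ge\tau$ separately, we obtain (ii).

For (iii), write a source point as $(r'+u',y)$, where $|y|=r'\sim R$ and $u'\sim U$. Let $\theta\in[-\pi,\pi]$ be the angle between $x$ and $y$, and put $s=t-u'$. Then
\begin{equation}\label{cone}
(s-r')^2-|x-y|^2=(s^2-r^2)(1-r'/r_*),\qquad r_*=\frac{s^2-r^2}{2(s-r\cos\theta)} .
\end{equation}
Inside the backward light cone we have $s>r$ and $r'<\min(s,r_*)$. In particular $s\sim t$ and $r_*\gtrsim R$. Since $s-r\cos\theta\gtrsim s\theta^2$, the last inequality forces $\theta^2\lesssim(s-r)/R$. Moreover, $\int(1-r'/r_*)^{-1/2}r'\,dr'\lesssim R^2$. So the integral over $y$ at fixed $u'$ is at most a constant times
\[
\bigl((s-r)/R\bigr)^{1/2}R^2(s^2-r^2)^{-1/2}\lesssim R^{3/2}t^{-1/2}.
\]
This bounds $\inv G$. It also bounds $\inv XG$, because $RXG$ is a bump.

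Finally, let $K_i=t\p_i+x_i\p_t=tX_i-\tau\hat x_iT$. Both $SG$ and $K_iG$ are bumps, since $t\sim R$ on the support of $G$. We have $S\inv=\inv(S+2)$ and $K_i\inv=\inv K_i$. The bound on $\inv TG$ follows from the identity $(t^2-r^2)T=tS-x^iK_i$.
\end{proof}

\begin{lemma}[The contribution of the source]\label{source}
For every $\alpha$ we have $|\Gamma^\alpha(\inv F-\fL\vm)|\lesssim\omega_a(\tau)\vm$.
\end{lemma}
\begin{proof}
The function $F$ is a sum of terms $R^{-2-a}G$, where $G$ is a $(U,R)$-bump with $U\lesssim1$. Such bumps satisfy
\begin{equation}\label{slab}
|\inv G|\lesssim R^{3/2}t^{-1/2}.
\end{equation}
For far pairs this is (iii). For the finitely many near pairs, it follows from (i) and from integrating (ii) along $T$. Use (i) when it applies and \eqref{slab} otherwise. We obtain
\[
R^{-2-a}\Bigl|\inv G+\Phi\iint G\Bigr|\lesssim\frac{R^{1-a}}{R+\tau}\,\vm .
\]
By \eqref{sum}, this proves the case $\alpha=0$. For general $\alpha$, apply that case to $\tilde\Gamma^\alpha F$. The leading terms match, because $\iint(S+2)F=-\iint F$, $S\vm=-\vm$, $\iint\Omega F=0$ and $\Omega\vm=0$.
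\end{proof}

\subsection{Improved decay away from the origin}
By \eqref{mink} and \eqref{Qdiv}, $P\vh=F-\fL Q_h\vm=\cO(\jr^{-1-a}\tau^{-1}\vm)$. Also $\jr^{1-a}\lesssim t\,\omega_a(\tau)$. So the hypothesis on $P\vh$ in Lemma \ref{recover} holds for every weight $w\gtrsim\omega_a(\tau)\vm$. The restriction to $\tau\ge2$ in that lemma is harmless, since $\vh=-\fL\vm$ for $\tau\le2$.

\begin{proposition}\label{far}
If $\vh=\cO(\tau^\lambda t^{-1/2})$, then $\vh=\cO\bigl(\omega_a(\tau)\vm+\ell^{-\e}\tau^\lambda t^{-1/2}\bigr)$.
\end{proposition}
\begin{proof}
\step{Step 1: The divergence structure.} Let $\kappa^i=t^{-1}\jr h^{\tau i}$. By \eqref{Qdiv}, we have $Q_h\vp=TG^0+X_iG^i$, where
\[
G^0=h^{\tau\tau}T\vp+h^{\tau i}X_i\vp+X_i(\kappa^i\vp),\qquad G^i=h^{ij}X_j\vp+\frac\tau th^{\tau i}T\vp-(T\kappa^i)\vp .
\]
Decompose $G^0$ and $G^i$ by a dyadic partition of unity in $\tau$ and $\jr$. Each piece is a multiple of a bump. We compute the amplitudes from $\vp=\fL\vm+\vh$, \eqref{mink} and \eqref{adm}. For near pairs, the amplitude of each component is
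\[
R^{-a}U^{-2}+R^{-1-a}U^{\lambda-1/2}.
\]
For far pairs, with $M_U=U^{-1/2}+U^\lambda$, the amplitudes are
\[
R^{-3/2-a}M_U\quad\text{for }G^0,\qquad (R^{-3/2-a}+U^{-1}R^{-1-a})M_U\quad\text{for }G^i .
\]
We now bound the contributions to $t^{1/2}|\inv Q_h\vp|$. Only $U\le2\tau$ occurs.

\step{Step 2: Far pairs.} By (i) and (iii) of Lemma \ref{bumps}, a far pair contributes at most a constant times
\[
M_U\bigl[UR^{1/2-a}\tau^{-1}(R+\tau)^{-1/2}+R^{1-a}(R+\tau)^{-3/2}\bigr].
\]
Here $M_U\lesssim U^{-1/2}(1+\tau^{\lambda+1/2})$ and $U\lesssim R\tau/(R+\tau)$. The sum over $U$ is therefore bounded by $(\tau^{-1/2}+\tau^\lambda)R^{1-a}/(R+\tau)$. By \eqref{sum}, the total is $\lesssim(\tau^{-1/2}+\tau^\lambda)\omega_a(\tau)$.

\step{Step 3: Near pairs.} By (i) and \eqref{sum}, those with $\tau\ge C_0(U+R)$ contribute
\[
\tau^{-3/2}\sum_{U\le\tau}\sum_{R\le4U}\bigl(R^{2-a}U^{-1}+R^{1-a}U^{\lambda+1/2}\bigr)\lesssim\tau^{-1/2}\omega_a(\tau)+\tau^{-3/2}\sum_{U\le\tau}U^{\lambda+3/2-2\e}.
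\]
This is $\lesssim\tau^{-1/2}\omega_a(\tau)+\tau^{\lambda-\e}$. The other near pairs have $U\sim\tau$. By (ii), they contribute
\[
\sum_{R\lesssim\tau}\frac{R^{2-a}\tau^{-3/2}+R^{1-a}\tau^\lambda}{R+\ell}\lesssim\tau^{-1/2}\omega_a(\tau)+\tau^\lambda\omega_a(\ell).
\]

\step{Step 4: Derivatives.} We have $[S,T]=-T$ and $[S,X_i]=-X_i+\cO(\jr^{-2})T$, where the last coefficient is independent of $\tau$. The field $\Omega$ commutes with $T$ and rotates the $X_i$. Hence $\tilde\Gamma^\alpha Q_h\vp$ has the same form as in Step 1, with the same amplitudes. By \eqref{duhamel} and Lemma \ref{source}, every $\Gamma^\alpha\vh$ obeys the asserted pointwise bound. Lemma \ref{recover} completes the proof.
\end{proof}

\subsection{Improved decay near the origin}
We use a scale-invariant elliptic estimate in the Lorentz space $L^{2,1}$.

\begin{lemma}\label{meyers}
Let $A$ be a bounded, symmetric, uniformly positive matrix on a disc $D\subset\R^2$. If $w\in C_c^\infty(D)$ and $\dv(A\nabla w)=\dv H$, then
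\[
\|w\|_{L^\infty}+\|\nabla w\|_{L^{2,1}}\lesssim\|H\|_{L^{2,1}(D)} .
\]
The constant depends only on the ellipticity constants of $A$.
\end{lemma}
\begin{proof}
By scaling, take $D$ to be the unit disc. Meyers' theorem \cite{Me} states that the map $H\mapsto\nabla w$ of the Dirichlet problem is bounded on $L^p$ for $p$ in a neighbourhood of $2$. The neighbourhood and the bounds depend only on the ellipticity constants. By real interpolation, the map is bounded on $L^{2,1}$. Finally, $|w|\lesssim|x|^{-1}*|\nabla w|$ and $|x|^{-1}\in L^{2,\infty}$.
\end{proof}

\begin{proposition}\label{near}
If $\vh=\cO(\tau^\lambda t^{-1/2})$, then $\vh=\cO\bigl(\omega_a(\tau)\vm+\tau^{\lambda-\e/2}t^{-1/2}\bigr)$.
\end{proposition}
\begin{proof}
By Lemma \ref{recover}, it suffices to bound each $\psi_\alpha=\Gamma^\alpha\vh$ pointwise. Proposition \ref{far} does so when $\tau$ is bounded or $r\ge\tau^{1/2}$. Fix a large $\tau$, and set
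\[
\rho=\tau^{1/2},\qquad M=\tau^{-1}\omega_a(\tau)+\tau^{\lambda-1/2-\e/2}.
\]
We work on the disc $D=\{r<3\rho\}$ in this level set of $\tau$. By Proposition \ref{far},
\begin{equation}\label{annulus}
|\psi_\alpha|+\rho|X\psi_\alpha|\lesssim M\qquad\text{for }\rho\le r\le3\rho .
\end{equation}

Write \eqref{comm} for $\vh$ in the form \eqref{Qdiv}. Near $D$ we have $F=0$. So \eqref{mink} shows that $\tilde\Gamma^\alpha P\vh=TH^0+X_iH^i$, with $H^0,H^i=\cO(\jr^{-a}\tau^{-2})$. All other terms that contain a $T$ are $O(\jr^{-1}\tau^{\lambda-3/2})$. Using \eqref{annulus} for the cutoff errors, we find that $w_\alpha=\chi(r/\rho)\psi_\alpha$ satisfies
\[
X_i(\fg^{ij}X_jw_\alpha)=\sum_{|\beta|<|\alpha|}X_i(k_{\alpha\beta}^{ij}X_jw_\beta)+X_iH_\alpha^i+f_\alpha,
\]
where
\[
|H_\alpha|\lesssim\jr^{-a}\tau^{-2}+\frac M\rho,\qquad |f_\alpha|\lesssim\frac M{\rho r}.
\]
The function $f_\alpha$ is the divergence of $x\int_0^1f_\alpha(sx)s\,ds$, which has size $O(M/\rho)$. We may thus include it in $H_\alpha$. Moreover, $\|1\|_{L^{2,1}(D)}\sim\rho$ and
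\[
\|\jr^{-a}\|_{L^{2,1}(D)}\lesssim\sum_{R\le\tau}R^{1-a}\lesssim\tau\omega_a(\tau).
\]
So $\|H_\alpha\|_{L^{2,1}(D)}\lesssim M$. Lemma \ref{meyers} and induction on $|\alpha|$ give $\|w_\alpha\|_{L^\infty}+\|Xw_\alpha\|_{L^{2,1}}\lesssim M$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{iled}, we may assume weak local energy decay. By Proposition \ref{apriori}, $\vh=\cO(\tau^\lambda t^{-1/2})$ for some $\lambda$. If $\lambda-\e/2>-1/2-\min(a,1)$, then Proposition \ref{near} lets us replace $\lambda$ by $\lambda-\e/2$. Otherwise it gives \eqref{main-eq}. The second case occurs after finitely many steps.
\end{proof}

\section{Stationary metrics with trapping}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Theorem \ref{main} and Remark \ref{data} show that (ii) implies (iii), since a time translation changes $\vm$ by $\cO(\tau^{-1}\vm)$. Clearly (iii) implies (i). It remains to deduce (ii) from (i).

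Let $P'=\Box_m+Q_{h'}$, where $h'=(1-\chi(r/R_0))h$. For large $R_0$, this is the operator of a non-trapping metric, to which Theorems \ref{main} and \ref{iled} apply. The operator $Q=P-P'$ is supported in $\{r\le R\}$, where $R=2R_0$, and it has no zeroth-order term. Put $|\psi|_N(t)=\|\p\p^{\le N}\psi(t)\|_{L^2(r\le R)}$.

Say that $P$ \emph{has rate $\eta$} if $|\vp|_N=O(t^{-\eta})$ for every $N$ and every solution with smooth data supported in $\{r\le R\}$. In that case, the uniform boundedness principle and Duhamel's formula give for each $N$ some $N'$ with
\begin{equation}\label{rate}
|\psi|_N(t)\lesssim\int_{-\infty}^t\langle t-t'\rangle^{-\eta}\|\p^{\le N'}P\psi(t')\|_{L^2}\,dt' .
\end{equation}
This holds for all forward solutions $\psi$ whose source is supported in $\{r\le R\}$. We use the same terminology for $P'$.

\step{Step 1: $P$ has a positive rate.} By (i), the Fr\'echet space of such data is the union of the closed sets on which $E_{2R}(t)\le n\langle t\rangle^{-1/n}$ for all $t\ge0$. By Baire's theorem, a single exponent works for all data. Apply this to the solutions $T^j\vp$ and use \eqref{ell}.

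\step{Step 2: $P'$ has every rate below $2$.} Let $P'\vp=0$, with data in $C_c^\infty$. By Theorem \ref{main}, $\vp=\cO(\tau^{-1})$. On a level set of $\tau$, the function $w=\chi(r/\tau)\vp$ therefore satisfies
\[
\dv\bigl((I+h')\nabla w\bigr)=f,\qquad |f|\lesssim\tau^{-2}\jr^{-1}\mathbf 1_{r\le2\tau},
\]
where $\nabla=X$. Hence $\nabla w=-\nabla\Delta^{-1}\dv(h'\nabla w)+O(\tau^{-2}\log\tau)$ for large $\tau$. Since $\jr^{-2+2\e}$ is an $A_2$ weight on $\R^2$, we get
\[
\|\jr^{-1-\e}\nabla w\|_{L^2}\lesssim\|\jr^{-1+\e}h'\nabla w\|_{L^2}+\tau^{-2}\log\tau .
\]
The first term on the right is absorbed when $R_0$ is large, because $\jr^{2\e}|h'|\lesssim R_0^{-\e}$. Together with $T\vp=\cO(\tau^{-2})$ and elliptic regularity, this gives $|\vp|_N\lesssim t^{-2}\log t$.

\step{Step 3: A rate $\eta\in(0,1)$ for $P$ improves to $3\eta/2$.} Cut off a solution near $t=0$, so that it becomes a forward solution $\vp$ with source $F$ supported in $[0,1]\times\{r\le R\}$. For large $s$, put $\chi_s=\chi(t-s+2)$, and let $\vp'$ be the forward solution of
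\[
P'\vp'=F-\chi_sQ\vp .
\]
Then $\vp'=\vp$ for $t\le s-1$. For $s-1\le t\le2s$, the estimate \eqref{rate} for $P'$ gives
\[
|\vp'|_N(t)\lesssim\int_0^s\langle t-t'\rangle^{-2+\eta/2}\langle t'\rangle^{-\eta}\,dt'\lesssim s^{-\eta}\langle t-s\rangle^{-1+\eta/2}.
\]
The source $P(\vp-\vp')=\chi_sQ\vp-Q\vp'$ vanishes for $t\le s-1$, and it obeys the same bound on $[s-1,2s]$. Now \eqref{rate} for $P$ gives $|\vp|_N(2s)\lesssim s^{-3\eta/2}$.

\step{Step 4: Conclusion.} By Steps 1 and 3, $P$ has a rate $\eta>1$. Let $\vp$ be as in \eqref{LED}, and let $\vp'$ be the forward solution of $P'\vp'=P\vp$. After a fixed time translation (Remark \ref{data}), Theorem \ref{iled} bounds $\vp'$. Since $P(\vp-\vp')=-Q\vp'$, the estimate \eqref{rate} and Young's inequality give
\[
\bigl\||\vp|_N\bigr\|_{L^2(t\le t_1)}\lesssim\|\p^{\le N'}P\vp\|_{LE^*}
\]
for some $N'$. Applying Theorem \ref{iled} to $P'\vp=P\vp-Q\vp$ proves \eqref{LED}.
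\end{proof}

\appendix
\section{Optimality of the remainder and of the assumption on time dependence}

\begin{proof}[Proof of Proposition \ref{sharp}(a)]
In each case we start from a solution $\vp$ with $\fL=\fL[\vp]\ne0$. We cut it off as in Remark \ref{data}, so that $F=P\vp\in C_c^\infty$.

\step{The case $a>1$.} Take any stationary metric covered by Theorem \ref{main}. The solution $T\vp$ has $\fL[T\vp]=0$, and $|T\vp|\sim\tau^{-1}\vm$ for large $\tau$.

\step{The case $a<1$.} Let $g=-dt^2+dr^2+r^2j(r)^2d\theta^2$, where $j=1$ near $0$, $j=1+r^{-a}$ for large $r$, and $(rj)'>0$. This metric is non-trapping. For large $\tau$ and $r$, the function $P\vh=-\fL j'\p_r\vm$ has a fixed sign and is homogeneous of degree $-3-a$. Let $0\le\zeta\in C_c^\infty(\{t/3<r<t/2\})$ be non-zero, and put $\zeta_s=\zeta(\cdot/s)$. Then
\[
s^{-a}\sim\Bigl|\iint\zeta_sP\vh\Bigr|=\Bigl|\iint\vh\,P\zeta_s\Bigr|\lesssim s\sup_{\operatorname{supp}\zeta_s}|\vh| .
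\]
Since $\omega_a(\tau)\vm\sim s^{-1-a}$ on the support of $\zeta_s$, the claim follows.

\step{The case $a=1$.} For a conformally flat metric $g=\Theta^4m$ we have $\fg^{\mu\nu}=\Theta^2m^{\mu\nu}$, and
\begin{equation}\label{conf}
\Box_m(\Theta\vp)=\Theta^{-1}F+\vp\,\Box_m\Theta .
\end{equation}
Take $\Theta=\Theta(x)>0$ with $\Theta=1+x^1/r^2$ for large $r$. The metric is non-trapping, and $h$ is admissible with $a=1$. The function $\Delta\Theta$ has compact support, and $\int x^1\Delta\Theta\,dx=-2\pi$. On that support, $\vp=2\fL/t+\cO(t^{-2}\log t)$ by Theorem \ref{main}.

The part of the right side of \eqref{conf} that is odd in $x^1$ can thus be written as $\p_1G$. Here $G=\cO(t^{-1})$ has bounded spatial support, and
\[
\int G\,dx=4\pi\fL\,t^{-1}+O(t^{-2}\log t).
\]
Evaluate $\p_1\inv G$ at $x=(t/2,0)$. The dyadic pieces of $G$ with $U\sim t$ contribute $O(t^{-2})$, by Lemma \ref{bumps}. For the others, expand $\p_1\Phi$ about $(t,x)$. The result is
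\[
\p_1\inv G=-4\pi\fL\,\p_1\Phi(t,x)\log t+O(t^{-2}),\qquad \p_1\Phi(t,x)\sim t^{-2}.
\]
At this point, the odd parts of $\Theta\vp$ and $\vh$ differ by $O(t^{-2})$. So the odd part of $\vh$ has size $t^{-2}\log t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}(b)]
Let $g=\Theta^4m$ with $\Theta=1+\kappa H(\tau)\jr^{-b}$. Here $0\le H\in C_c^\infty((5,6))$ is non-zero, and $\kappa>0$ is small. Let $F\le0$ be non-zero, radial, and supported close to $(t,x)=(7/2,0)$. By \eqref{conf}, the function $\phi=\Theta\vp$ solves $\phi=\inv F+\inv(V\phi)$, where $V=\Theta^{-1}\Box_m\Theta$ is supported in the slab $\{5\le\tau\le6\}$. In the slab,
\[
V=-\kappa(1-2b)H'(\tau)\jr^{-1-b}+O(\kappa\jr^{-1-2b}),\qquad \inv F=\jr^{-1/2}p(\tau)+O(\jr^{-3/2}),
\]
where $p(\tau)=2^{-3/2}\pi^{-1}\iint|F(t',y)|(\tau-t'+y^1)^{-1/2}\,dy\,dt'$. Since $p'<0$, we have $\int H'p\,d\tau>0$.

By \eqref{slab} and the positivity of $\Phi$, the operator $\inv V$ has norm $O(\kappa)$ on functions of size $O(\jr^{-1/2})$ in the slab. So $\phi=\inv F+O(\kappa\jr^{-1/2})$ there, and
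\[
V\phi=-\kappa\bigl[(1-2b)H'p+O(\kappa)+O(\jr^{-b})\bigr]\jr^{-3/2-b}.
\]
At $x=0$, the expression \eqref{cone} equals $s(s-2r')$. Let $c_b=\int_0^{1/2}z^{-1/2-b}(1-2z)^{-1/2}dz$. Since $\inv F(t,0)=O(t^{-1})$, we conclude that
\[
\vp(t,0)=\kappa\,t^{-1/2-b}\Bigl[(1-2b)c_b\int H'p\,d\tau+O(\kappa)+o(1)\Bigr]\qquad\text{as }t\to\infty .
\]
For small $\kappa$ and large $t$, the bracket is bounded below by a positive constant.
\end{proof}

\end{document}
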